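\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Wavefronts of a doubly degenerate reaction-diffusion system:
an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Mu\~noz-Hern\'andez, Sovrano and
Taddei on the system
\[n_t=-f(n,b),\qquad b_t=[g(n)h(b)b_x]_x+f(n,b),\]
whose diffusivity vanishes both at $n=0$ and at $b=0$. The theorem states that the
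wave speeds fill a closed half-line, that each speed carries exactly one wavefront,
and that only the slowest wavefront is sharp. It also bounds the threshold speed.
We work with one scalar first-order equation, which is singular but satisfies a
global one-sided Lipschitz condition. Peano's theorem, an integrating factor and a
straight-line barrier then give the whole result under the original assumptions.
The upper bound for the threshold speed improves by a factor $\sqrt2$.

\smallskip
\noindent\textbf{Mathematics Subject Classifications:} 35C07, 35K57, 35K65.

\noindent\textbf{Keywords:} degenerate diffusion, wavefront, threshold speed,
sharp profile, one-sided Lipschitz condition.
\end{abstract}

%%================================
\section{Introduction}
%%================================
This paper concerns the traveling waves of the system
\begin{equation}\label{pde}
\begin{cases}
n_t=-f(n,b),\\
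b_t=[g(n)h(b)b_x]_x+f(n,b),
\end{cases}\qquad x\in\R,\ t\ge0,
\end{equation}
where $g(0)=h(0)=0$. It describes bacteria of density $b$ that feed on an immobile
nutrient of concentration $n$ and stop moving when either quantity vanishes.

The diffusivity $nb$ was proposed by Kawasaki et al.~\cite{Ka} for colonies of
\emph{Bacillus subtilis}. Satnoianu et al.~\cite{Sa} studied~\eqref{pde} with
$g(n)h(b)=f(n,b)=nb$ and found a threshold speed with a sharp profile, as happens
for scalar degenerate Fisher--KPP equations~\cite{MM,SM}. The theorem for general
$f$, $g$, $h$ is due to Mu\~noz-Hern\'andez, Sovrano and Taddei~\cite{MST}, and
theirs is the only proof of it that we know. They construct a solution on a
half-line by shooting and the Schauder--Tychonoff theorem, and prove its uniqueness
through center manifolds. They then extend it, for large speeds, by means of the
existence theorem for the Fisher--KPP equation, and reach the threshold through
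asymptotic expansions at both equilibria and compactness arguments. Similar tools
are used in~\cite{MS} for a diffusing nutrient, and center manifolds are used
in~\cite{GM} for a tumor model. A different system with an immobile component and
non-degenerate diffusion is reduced to a scalar parabolic equation in~\cite{GIM}.

Our proof needs none of these tools. We regard the excess mass $n+b-1$ along a wave
as a function of $b$. It solves a closed first-order equation, singular at both
ends. The main observation is that $\sqrt{fgh}$ is Lipschitz continuous in $n$, so
that completing a square gives a one-sided Lipschitz bound for this equation,
uniformly up to both singular points (Lemma~\ref{lem-lip}). A single formula for the
difference of two solutions, \eqref{diff} below, then yields uniqueness, monotone
and continuous dependence on the speed, and the fact that a sharp wave must be the
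slowest one.

The other ingredients are known, and we prove each in the form needed here. The
first integral, the monotonicity of profiles and the ideas behind the two lower
bounds come from~\cite{MST}, where the second bound is credited to ideas
of~\cite{BNS,Ma}. The variable $n+b-1$ and equivalent first-order equations also
appear in~\cite{MST}, but are applied to solutions already constructed by other
means. First-order reductions, linear barriers and the perturbation of the speed at
the threshold are classical for scalar equations~\cite{AW,MM,SM}. So are the
comparison of two orbits by an integrating factor~\cite{FM} and the removal of the
singularity by squaring the unknown (see~\cite{EGS}).

\subsection{Assumptions and statement of the theorem}

Setting $n=\eta(\xi)$ and $b=\beta(\xi)$, with $\xi=x-ct$, turns~\eqref{pde} into
\begin{equation}\label{ode}
c\eta'=f(\eta,\beta),\qquad
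\bigl(g(\eta)h(\beta)\beta'\bigr)'+c\beta'+f(\eta,\beta)=0,
\end{equation}
to which we add the boundary conditions
\begin{equation}\label{bc}
(\eta,\beta)(-\infty)=(0,1),\qquad(\eta,\beta)(+\infty)=(1,0).
\end{equation}
Primes denote derivatives in $\xi$, and dots denote derivatives of functions defined
on $[0,1]$. The assumptions are those of~\cite{MST}:
\begin{enumerate}[leftmargin=3em]
\item[$(A_1)$] $f\in C^1([0,1]^2)$ and $L_1sr\le f(s,r)\le L_2sr$ on $[0,1]^2$, for
some constants $0<L_1\le L_2$;
\item[$(A_2)$] $g\in C^1[0,1]$, $g(0)=0<\dot g(0)$, $g>0$ on $(0,1]$, and for some
$M_g>0$ we have $g(s)\ge M_g\,g(s_1)$ whenever $0\le s_1\le s\le1$;
\item[$(A_3)$] $h\in C^1[0,1]$, $h(0)=0<\dot h(0)$, and $h>0$ on $(0,1]$.
\end{enumerate}

\begin{definition}[Traveling wave]\label{def-wave}
A traveling wave with speed $c\ne0$ is a pair $\eta,\beta\colon\R\to[0,1]$
satisfying~\eqref{bc} and the following conditions:
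\begin{enumerate}[nosep]
\item[$(i)$] $\eta\in C^1(\R)$ and $c\eta'=f(\eta,\beta)$;
\item[$(ii)$] $\beta$ is continuous, differentiable a.e., and locally absolutely
continuous where it is positive; moreover $h(\beta)\beta'\in L^1_{loc}(\R)$ and
\begin{equation}\label{weak}
\int_\R\Bigl[\bigl(g(\eta)h(\beta)\beta'+c\beta\bigr)\psi'
-f(\eta,\beta)\psi\Bigr]\dd\xi=0\qquad\text{for all }\psi\in C_0^\infty(\R).
\end{equation}
\end{enumerate}
A traveling wave with monotone components is called a wavefront.
\end{definition}

\begin{definition}[Classical and sharp waves]
A traveling wave is classical if $\beta\in C^2(\R)$. It is sharp at $0$ if $\beta$
has a zero $\tau$ at which it is not differentiable and
$\beta\in C^2(\R\setminus\{\tau\})$.
\end{definition}

The bounds for the threshold speed involve the constants
\begin{align*}
c_\sharp&:=\max\left\{\sqrt{L_1M_g\int_0^1g(1-r)h(r)r\dd r},\
\sqrt{2L_1M_g\int_0^1(1-r)g(1-r)h(r)r\dd r}\right\},\\
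c_*&:=2\sqrt{L_2\max_{s\in[0,1]}g(s)\sup_{r\in(0,1]}\frac{h(r)}r}.
\end{align*}
The following is the main theorem of~\cite{MST}, where the upper bound is
$c_0\le c_*$.

\begin{theorem}\label{main}
Under $(A_1)$--$(A_3)$, there is a number $c_0$, with
\[0<c_\sharp\le c_0\le c_*/\sqrt2,\]
such that a traveling wave with speed $c$ exists if and only if $c\ge c_0$. For each
such $c$, the wave is unique up to shifts and is a wavefront. It is sharp at $0$ if
$c=c_0$ and classical if $c>c_0$.
\end{theorem}

\begin{remark}
Definition~\ref{def-wave} spells out three points that are tacit in~\cite{MST}.
First, non-existence refers to solutions satisfying~\eqref{bc}, since the equilibria
solve~\eqref{ode} for every $c$. Second, $\beta$ is the integral of $\beta'$ where
$\beta>0$, as is used in the proof of~\cite[Proposition~2.1]{MST}. Third, stationary
solutions are not counted as traveling waves. This exclusion is necessary, although
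it is not made in~\cite[Lemma~2.2]{MST}. For $c=0$, system~\eqref{ode} says exactly
that $\eta\beta\equiv0$, so it is solved by any smooth pair with disjoint supports
and the limits~\eqref{bc}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec2} reduces the problem to a scalar equation and gives the lower
bound for the speed. In Section~\ref{sec3} we solve this equation, compare its
solutions and determine the admissible speeds. Section~\ref{sec4} separates the
sharp wave from the classical ones and completes the proof of Theorem~\ref{main}.

%%================================
\section{Preliminary results}\label{sec2}
%%================================
We assume $(A_1)$--$(A_3)$ from now on and write $q:=\eta+\beta-1$. If
$c\eta'=f(\eta,\beta)$, an integration by parts turns~\eqref{weak} into
$\int_\R(g(\eta)h(\beta)\beta'+cq)\psi'\dd\xi=0$. Thus~\eqref{weak} holds if and only
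if, for some constant $k$,
\begin{equation}\label{first}
g(\eta)h(\beta)\beta'+cq=k\qquad\text{a.e. in }\R.
\end{equation}

\begin{lemma}\label{lem-mono}
Let $(\eta,\beta)$ be a traveling wave with speed $c$, and let $\tau$ be the first
zero of $\beta$, with $\tau=+\infty$ if there is none. Then $c>0$, $k=0$, and
\begin{enumerate}[nosep]
\item[$(i)$] on $(-\infty,\tau)$, $\beta$ is of class $C^2$, $q>0$ and
$\beta'<0<\eta'$;
\item[$(ii)$] if $\tau<+\infty$, then $(\eta,\beta)\equiv(1,0)$ on $[\tau,+\infty)$.
\end{enumerate}
In particular, every traveling wave is a wavefront.
\end{lemma}

\begin{proof}
If $c<0$, then $\eta'\le0$, against~\eqref{bc}. So $c>0$ and
$0\le\eta'\le L_2\eta/c$. By Gronwall's inequality, a zero of $\eta$ would persist
for all larger $\xi$. Hence $\eta>0$ on $\R$, and $\eta'>0$ on $(-\infty,\tau)$. On
this interval, \eqref{first} reads $\beta'=(k-cq)/(g(\eta)h(\beta))$ a.e. The
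right-hand side is continuous, so $\beta$ is $C^1$ there, and then $C^2$. As
$\xi\to-\infty$, we have $q\to0$ and $g(\eta)h(\beta)\to0^+$. Since $\beta$ is
bounded, $\beta'$ cannot tend to $\pm\infty$, and so $k=0$.

It follows that $q'\ge\eta'>0$ at every point of $(-\infty,\tau)$ where $q\le0$. If
$\xi_1$ were such a point, then, as $q(-\infty)=0$, the minimum of $q$ over
$(-\infty,\xi_1]$ would be negative and attained at an interior point. There $q'=0$,
a contradiction. Thus $q>0$, whence $\beta'<0$.

If $\tau<+\infty$, then $q(\tau)\ge0$ gives $\eta(\tau)=1$. Being non-decreasing,
$\eta$ equals $1$ on $[\tau,+\infty)$. There $f(1,\beta)=c\eta'=0$, so $\beta=0$.
\end{proof}

\paragraph{Reduction to a first-order problem.}
Put $V(s,r):=f(s,r)g(s)h(r)$ on $[0,1]^2$, and $V(s,r):=V(1,r)$ for $s>1$. Then $V$
is Lipschitz continuous, it is positive when $s,r>0$, and by the definition of $c_*$
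\begin{equation}\label{Vup}
0\le V(s,r)\le\tfrac14c_*^2\,r^2\min\{s,1\}.
\end{equation}
Define the positive, locally Lipschitz function
\[F(r,y):=\frac{V(1-r+y,\,r)}{y},\qquad 0<r<1,\quad y>0.\]
For $\lambda>0$, we look for $u\in C[0,1]\cap C^1(0,1)$ such that
\begin{equation}\label{P}\tag{$P_\lambda$}
u>0\quad\text{and}\quad\dot u=1-\lambda F(r,u)\quad\text{in }(0,1),\qquad u(1)=0.
\end{equation}
Given a solution, set $N(r):=1-r+u(r)$. Then $\dot N=-\lambda F(r,u)<0$ and $N(1)=0$,
so
\begin{equation}\label{mass}
\lambda\int_0^1F(r,u(r))\dd r=1+u(0).
\end{equation}
If $u(0)=0$, then $N$ decreases from $1$ to $0$, and in particular $u(r)\le r$.

\begin{proposition}\label{prop-red}
Let $c>0$ and $\lambda=c^{-2}$. The traveling waves with speed $c$, taken up to
shifts, correspond bijectively to the solutions of~\eqref{P} with $u(0)=0$, through
\begin{equation}\label{profile}
\eta=N(\beta),\qquad
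\beta'=-\frac{c\,u(\beta)}{g(N(\beta))h(\beta)}\qquad\text{on }(-\infty,\tau).
\end{equation}
\end{proposition}

\begin{proof}
For a traveling wave, Lemma~\ref{lem-mono} shows that $\beta$ is a diffeomorphism of
$(-\infty,\tau)$ onto $(0,1)$. The function $u:=q\circ\beta^{-1}$ is positive and
tends to $0$ at both ends of $(0,1)$. It satisfies~\eqref{profile}
by~\eqref{first}, and
\[\dot u(\beta)=1+\frac{\eta'}{\beta'}
=1-\frac{f(\eta,\beta)g(\eta)h(\beta)}{c^2u(\beta)}
=1-\lambda F(\beta,u(\beta)).\]

Conversely, let $u$ solve~\eqref{P} with $u(0)=0$. The equation for $\beta$
in~\eqref{profile} is autonomous, with a negative $C^1$ right-hand side on $(0,1)$.
Up to shifts it has exactly one maximal solution, which decreases from $1$ to $0$ on
some interval $(\sigma,\tau)$. The function $\eta:=N(\beta)$ increases from $0$ to
$1$, and $c\eta'=c\dot N(\beta)\beta'=f(\eta,\beta)\le L_2\eta$. Since $\eta>0$ and
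$\eta(\sigma^+)=0$, Gronwall's inequality forces $\sigma=-\infty$. If $\tau<+\infty$,
extend the pair by $(1,0)$, as Lemma~\ref{lem-mono} requires. Then $\eta\in C^1(\R)$,
because $f(1,0)=0$. For $\xi\ne\tau$, the function $h(\beta)\beta'$ equals
$-cq/g(\eta)$, which is continuous on $\R$. So it is locally integrable
and~\eqref{first} holds with $k=0$. Hence $(\eta,\beta)$ is a traveling wave.
\end{proof}

\begin{proposition}\label{prop-low}
If~\eqref{P} has a solution with $u(0)=0$, then $\lambda\le c_\sharp^{-2}$.
\end{proposition}

\begin{proof}
Since $1-r\le N\le1$, assumptions $(A_1)$ and $(A_2)$ give
$V(N,r)\ge L_1M_g\,N\,g(1-r)h(r)r$. By~\eqref{mass} and $N\ge u$,
\[\frac1\lambda=\int_0^1\frac{V(N,r)}{u}\dd r\ge L_1M_g\int_0^1g(1-r)h(r)r\dd r.\]
Next, integrate $u\dot u=u-\lambda V(N,r)$ over $(0,1)$. As $u\le r$ and $N\ge1-r$,
\[\frac12\ge\int_0^1u\dd r=\lambda\int_0^1V(N,r)\dd r
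\ge\lambda L_1M_g\int_0^1(1-r)g(1-r)h(r)r\dd r.\qedhere\]
\end{proof}

%%================================
\section{Existence and uniqueness of wavefronts}\label{sec3}
%%================================
We first show that~\eqref{P} has exactly one solution for every $\lambda>0$, and
then decide when this solution vanishes at $r=0$.

\subsection{Existence for the first-order problem}

\begin{proposition}\label{prop-ex}
Problem~\eqref{P} has a solution for every $\lambda>0$.
\end{proposition}

\begin{proof}
The equation for $w=u^2/2$ has no singular denominator. With $w_+:=\max\{w,0\}$,
consider
\[\dot w=\sqrt{2w_+}-\lambda V\bigl(1-r+\sqrt{2w_+},\,r\bigr),\qquad w(1)=0.\]
The right-hand side is continuous on $[0,1]\times\R$ and grows sublinearly in $w$.
By Peano's theorem there is a solution $w\in C^1[0,1]$. At every point of $(0,1)$
where $w\le0$, we have $\dot w=-\lambda V(1-r,r)<0$. If $r_1$ were such a point, the
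minimum of $w$ over $[r_1,1]$ would be negative and attained at an interior point.
There $\dot w=0$, a contradiction. So $w>0$ on $(0,1)$, and $u=\sqrt{2w}$
solves~\eqref{P}.
\end{proof}

\subsection{Uniqueness and dependence on the speed}

The next lemma is the key estimate.

\begin{lemma}\label{lem-lip}
There is $K>0$ such that, for all $r\in(0,1)$ and $0<y_1<y_2$,
\[\frac{F(r,y_2)-F(r,y_1)}{y_2-y_1}\le K.\]
If $y_1\ge r/2$, this quotient is also at least $-K$.
\end{lemma}

\begin{proof}
By $(A_2)$ and $(A_3)$, the ratios $g(s)/s$ and $h(r)/r$ lie between two positive
constants. Together with $(A_1)$, this gives $m,M>0$ such that, for $s,r\in(0,1)$,
\[V\ge ms^2r^2,\qquad|\partial_sV|=|g\,\partial_sf+f\dot g|\,h\le Msr.\]
Hence $|\partial_sV|\le2C\sqrt V$ for some $C>0$, and this is trivially true for
$s>1$ too. Let $y\ne r$, evaluate $V$ and $\partial_sV$ at $(1-r+y,r)$, and put
$p:=\sqrt V/y$. Then $\partial_yF=\partial_sV/y-p^2$, so
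\[-2Cp-p^2\le\partial_yF(r,y)\le2Cp-p^2\le C^2.\]
If $y\ge r/2$, then $p\le c_*$ by~\eqref{Vup}. Integrating over $[y_1,y_2]$ gives
both claims with $K=(C+c_*)^2$.
\end{proof}

\begin{proposition}\label{prop-comp}
The solution of~\eqref{P} is unique; call it $u_\lambda$. For $0<\lambda<\mu$:
\begin{enumerate}[nosep]
\item[$(i)$] $0\le u_\mu-u_\lambda\le(\mu/\lambda-1)\,e^{\mu K}\,(1+u_\lambda(0))$
on $[0,1]$;
\item[$(ii)$] if $u_\lambda(r)\ge r/2$ for all small $r>0$, then
$u_\mu(0)>u_\lambda(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\lambda\le\mu$, let $u$ and $v$ be any solutions of $(P_\lambda)$ and
$(P_\mu)$, and put $d:=v-u$. Define $a:=(F(r,v)-F(r,u))/d$ where $d\ne0$, and $a:=0$
elsewhere. Then $a$ is measurable and locally bounded on $(0,1)$, $a\le K$ by
Lemma~\ref{lem-lip}, and
\[\dot d+\mu a\,d=-(\mu-\lambda)F(r,u).\]
For $0<r\le\rho<1$, the integrating factor
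$E(r,\rho):=\exp\bigl(\mu\int_r^\rho a\bigr)$ satisfies $0<E\le e^{\mu K}$. Since
$d(1)=0$, we have $E(r,\rho)d(\rho)\to0$ as $\rho\to1^-$. Integrating
$\partial_\rho\bigl(E(r,\rho)d(\rho)\bigr)$ over $(r,1)$ therefore gives
\begin{equation}\label{diff}
v(r)-u(r)=(\mu-\lambda)\int_r^1E(r,\rho)\,F(\rho,u(\rho))\dd\rho,\qquad0<r<1.
\end{equation}
Taking $\mu=\lambda$ proves uniqueness. Claim $(i)$ follows from~\eqref{diff},
\eqref{mass} and continuity at the endpoints. For $(ii)$, choose $\delta\in(0,1)$
such that $r/2\le u\le v$ on $(0,\delta]$. Lemma~\ref{lem-lip} gives $a\ge-K$ there,
so $E(r,\rho)\ge e^{-\mu K}$ for $0<r\le\rho\le\delta$. Letting $r\to0^+$
in~\eqref{diff}, we obtain
\[v(0)-u(0)\ge(\mu-\lambda)e^{-\mu K}\int_0^\delta F(\rho,u(\rho))\dd\rho>0.\qedhere\]
\end{proof}

\subsection{The admissible speeds}

The line $u=r/2$ is the only barrier we need.

\begin{lemma}\label{lem-bar}
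Let $r_0\in(0,1]$ satisfy $\lambda c_*^2\,r_0(1-r_0/2)\le1$ and
$u_\lambda(r_0)<r_0/2$. Then $u_\lambda(r)<r/2$ on $(0,r_0]$, and so
$u_\lambda(0)=0$.
\end{lemma}

\begin{proof}
Otherwise there is a largest $r_1\in(0,r_0)$ with $u_\lambda(r_1)=r_1/2$, and
$\dot u_\lambda(r_1)\le1/2$. But $r(1-r/2)$ is strictly increasing on $[0,1]$,
so~\eqref{Vup} gives
\[\dot u_\lambda(r_1)=1-\frac{2\lambda V(1-r_1/2,\,r_1)}{r_1}
\ge1-\tfrac12\lambda c_*^2\,r_1(1-r_1/2)>\tfrac12.\qedhere\]
\end{proof}

\begin{theorem}\label{th-speeds}
The set $\Lambda:=\{\lambda>0\colon u_\lambda(0)=0\}$ is an interval
$(0,\lambda_0]$, with $2c_*^{-2}\le\lambda_0\le c_\sharp^{-2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-bar} with $r_0=1$ shows that $2c_*^{-2}\in\Lambda$, and
$\lambda_0:=\sup\Lambda\le c_\sharp^{-2}$ by Proposition~\ref{prop-low}. By
Proposition~\ref{prop-comp}$(i)$, the non-negative number $u_\lambda(0)$ is
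non-decreasing in $\lambda$, so $(0,\lambda_0)\subset\Lambda$. The same estimate
gives $u_{\lambda_0}(0)\le(\lambda_0/\lambda-1)e^{\lambda_0K}$ for every
$\lambda<\lambda_0$. Letting $\lambda\to\lambda_0^-$, we get $\lambda_0\in\Lambda$.
\end{proof}

%%================================
\section{Qualitative properties of wavefronts}\label{sec4}
%%================================
Set $c_0:=\lambda_0^{-1/2}$. The regularity of a wavefront depends on the side of
the barrier from which $u_\lambda$ reaches the origin.

\begin{lemma}\label{lem-side}
We have $u_{\lambda_0}(r)\ge r/2$ for all small $r>0$. If $\lambda<\lambda_0$, then
$u_\lambda(r)<r/2$ for all small $r>0$.
\end{lemma}

\begin{proof}
Suppose that some $r_0\in(0,1)$ satisfies $\lambda_0c_*^2r_0<1$ and
$u_{\lambda_0}(r_0)<r_0/2$. By Proposition~\ref{prop-comp}$(i)$, both inequalities
persist when $\lambda_0$ is replaced by a slightly larger $\mu$.
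Lemma~\ref{lem-bar} then gives $\mu\in\Lambda$, which is impossible. This proves the
first claim.

If $\lambda<\lambda_0$, then $u_\lambda(0)=u_{\lambda_0}(0)=0$. By
Proposition~\ref{prop-comp}$(ii)$, there are arbitrarily small $r_0>0$ with
$u_\lambda(r_0)<r_0/2$. Lemma~\ref{lem-bar}, applied to a small enough one, proves
the second claim.
\end{proof}

\begin{proposition}\label{prop-reg}
Let $(\eta,\beta)$ be a traveling wave with speed $c$.
\begin{enumerate}[nosep]
\item[$(i)$] If $c=c_0$, then $\tau<+\infty$,
$\beta'(\tau^-)=-c_0/(g(1)\dot h(0))$, and the wave is sharp at $0$.
\item[$(ii)$] If $c>c_0$, then $\tau=+\infty$ and the wave is classical.
\end{enumerate}
\end{proposition}

\begin{proof}
The wave satisfies~\eqref{profile} with $u=u_\lambda$ and $\lambda=c^{-2}$.

$(i)$ Lemma~\ref{lem-side} and~\eqref{Vup} give $0<F(r,u(r))\le c_*^2r/2$ for small
$r$. Hence $\dot u(r)\to1$, and so $u(r)/r\to1$, as $r\to0^+$. By~\eqref{profile},
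\[\lim_{\xi\to\tau^-}\beta'(\xi)=-\frac{c_0}{g(1)\dot h(0)}<0.\]
Since $\beta$ is bounded, $\tau$ is finite. By Lemma~\ref{lem-mono}, $\beta$ is $C^2$
to the left of $\tau$ and vanishes to its right. Its one-sided derivatives at $\tau$
differ, so the wave is sharp at $0$.

$(ii)$ By Lemma~\ref{lem-side}, $1-\eta=\beta-u(\beta)>\beta/2$ on some interval
$(\xi_1,\tau)$. There
\[(1-\eta)'=-\frac{f(\eta,\beta)}c\ge-\frac{L_2}c\,\beta\ge-\frac{2L_2}c\,(1-\eta),\]
so $(1-\eta)e^{2L_2\xi/c}$ is positive and non-decreasing. As $\eta(\tau^-)=1$, this
forces $\tau=+\infty$. Then $\beta\in C^2(\R)$ by Lemma~\ref{lem-mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem-mono}, every traveling wave is a wavefront with positive speed. By
Propositions~\ref{prop-red}, \ref{prop-ex} and~\ref{prop-comp}, a wave with speed
$c>0$ exists if and only if $c^{-2}\in\Lambda$, and it is then unique up to shifts.
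Theorem~\ref{th-speeds} shows that this condition means $c\ge c_0$, and that
$c_\sharp\le c_0\le c_*/\sqrt2$. Proposition~\ref{prop-reg} gives the last assertion.
\end{proof}

\end{document}
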